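# Subgraph Isomorphism with a Spanning Tree Pattern: Subexponential Time for Sparse Hosts and Typical Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Directed nTree asks whether an oriented tree $T$ on $n$ nodes is a subgraph of a directed graph $G$ on $n$ vertices. It can be solved in time $2^n\mathrm{poly}(n)$ [Koutis and Williams, TALG 2016]. Krauthgamer and Trabelsi [STACS 2019] showed that the base 2 can be improved if the Set Cover Conjecture fails for sets of logarithmic size, which is still not known.

First, we remove this hypothesis for large classes of instances, and obtain running time $2^{o(n)}$ rather than $(2-\delta)^n$. Our deterministic algorithm handles every tree when $G$ has average degree at most $2^{(\log n)^{1/2-\varepsilon}}$. It handles every $G$ for almost all trees, for all trees of height at most $(\log n)^{1/2-\varepsilon}$, and for all arborescences with at most $2^{(\log n)^{1/2-\varepsilon}}$ leaves.

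Second, we sharpen the reduction for general instances. For every fixed $c>0$, Directed nTree reduces to one instance of Set Cover with $O(n)$ elements and sets of size at most $c\log n$. An unconditional improvement for all instances remains open.

## 1 Introduction

Krauthgamer and Trabelsi [KT19] tied the complexity of finding a spanning tree of a prescribed shape to that of Set Cover. Algorithms for Set Cover have since improved a great deal, but not enough to apply their theorem. We review the two problems and then state our results.

**Set Cover.** An instance consists of a ground set of $n$ elements and a family of subsets, and we seek the fewest subsets that cover the ground set. In $\Delta$-Set Cover no subset has more than $\Delta$ elements. Dynamic programming takes time $O^*(2^n)$, where $O^*$ suppresses factors polynomial in the input size. The Set Cover Conjecture of Cygan et al. [CDL+16] says that no base below 2 works for all constant $\Delta$. The following weaker form was proposed in [KT19].

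**Conjecture 1.1 (Log-SeCoCo).** There is a constant $C$ such that for no fixed $\varepsilon>0$ can $\Delta$-Set Cover with $\Delta=(C/\varepsilon)\log n$ be solved in time $O^*(2^{(1-\varepsilon)n})$, even by a randomized algorithm.

**Connection to ETH.** Recent preprints [Ope26, Ant26] refute the Exponential Time Hypothesis. Building on them, Chen, Mao and Zhang [CMZ26] and Koana, Kumabe and Nederlof [KKN26] refuted the Set Cover Conjecture. The strongest bounds are those of [CMZ26]: time $2^{o(n)}$ for $\Delta=o(\log n)$, and a base slightly below 2 for $\Delta\le 0.0169\log n$. They leave Log-SeCoCo open.

**Subgraph Isomorphism with a tree pattern.** In Directed nTree the input is a directed *host* graph $G$ on $n$ vertices and a *pattern* tree $T$ on $n$ nodes whose edges are oriented arbitrarily. We must decide whether there is an *embedding*, that is, a bijection $V(T)\to V(G)$ that maps arcs to arcs. The undirected problem and Directed Hamiltonian Path are special cases.

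The best general bound is $O^*(2^n)$ [KW16, AFS12]. The main theorem of [KT19] gives time $O^*(2^{(1-\varepsilon/2)n})$, provided that $\Delta$-Set Cover with $\Delta=(81/\varepsilon)\log n$ can be solved in time $O^*(2^{(1-\varepsilon)n})$.

**Our Results.** Logarithms are to base 2, $H$ is the binary entropy function, and $n$ is assumed large. Degrees, neighbors and components ignore the directions of arcs. The algorithms in Theorems 1.2–1.5 are deterministic and need no hypothesis. The first one works for every tree.

**Theorem 1.2.** For every fixed $0<\varepsilon<1/2$, Directed nTree on hosts with at most $n\cdot 2^{(\log n)^{1/2-\varepsilon}}$ arcs can be solved in time $2^{O(n(\log\log n)^2/(\log n)^{\varepsilon/3})}$.

The next results work for every host. Call $T$ *$(\varepsilon,\alpha)$-bushy* if it has a set $X$ of at most $n/(\log n)^{1/2+\varepsilon}$ nodes with the following property: all but $\alpha n$ nodes of $T$ lie in components of $T-X$ that have at most $(\log n)^{1-\varepsilon}$ nodes and exactly one neighbor in $X$.

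**Theorem 1.3.** For every fixed $0<\varepsilon\le 1/4$ and every $\alpha\le 1/2$, Directed nTree with an $(\varepsilon,\alpha)$-bushy pattern can be solved in time $2^{H(\alpha)n+O(n(\log\log n)^2/(\log n)^{\varepsilon/2})}$.

Thus the base drops below 2 for every fixed $\alpha<1/2$, and the time is subexponential when $\alpha=o(1)$. The latter is the typical case.

**Corollary 1.4.** For a $1-o(1)$ fraction of the $n^{n-2}$ labeled trees, Directed nTree can be solved in time $2^{o(n)}$, for every orientation of the tree and every host. The same holds for all trees of height at most $(\log n)^{1/2-\varepsilon}$, for every fixed $0<\varepsilon<1/2$.

At the other extreme are trees that consist of a few long paths. A *leg* is a directed path in $T$ whose inner nodes have degree 2.

**Theorem 1.5.** For every fixed $0<\varepsilon<1/2$, Directed nTree can be solved in time $2^{o(n)}$ when the arcs of $T$ can be partitioned into $O(2^{(\log n)^{1/2-\varepsilon}})$ legs. This includes arborescences and undirected trees with that many leaves.

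For general instances we strengthen the conditional theorem of [KT19] in two ways.

**Theorem 1.6.** Fix $c>0$.

(a) If $\Delta$-Set Cover with $\Delta=c\log n$ can be solved in time $O^*(2^{(1-\varepsilon)n})$, then Directed nTree can be solved in time $2^{(1-\varepsilon+1/c+o(1))n}$.

(b) Directed nTree reduces in time $n^{O(\log n)}$ to a single instance of $\Delta$-Set Cover with $\Theta(n)$ elements and $\Delta\le c\log n$. Hence an $O^*(2^{o(n)})$-time algorithm for $\Delta=c\log n$, for any one $c>0$, gives a $2^{o(n)}$-time algorithm for Directed nTree.

Part (a) replaces $81/\varepsilon$ by any constant above $1/\varepsilon$. Part (b) shows that extending the subexponential algorithm of [CMZ26] from $o(\log n)$ to any constant multiple of $\log n$ would settle all instances.

**Discussion.** The statement one would like is that all of Directed nTree can be solved in time $2^{o(n)}$. We do not prove this. For general instances we do not even obtain an unconditional base below 2, and we do not refute Log-SeCoCo. A typical remaining instance is an arbitrarily oriented path in a dense host.

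The limitation of our method is as follows. Every tree can be cut into small pieces that have one or two neighbors each, and our algorithm needs a list of $n^{1+o(1)}$ candidate images for these neighbors. One neighbor has only $n$ possible images, but two neighbors may have $n^2$. We can shorten the list of pairs when the host is sparse or the tree has few legs, but not in general.

**Open Problem 1.7.** Can Directed nTree be solved in time $2^{o(n)}$, or at least $O^*(2^{(1-\delta)n})$, when $T$ is an arbitrarily oriented path?

**Prior Work.** Directed Hamiltonicity was solved in time $O(1.9133^n)$ in [KK26a], and then in subexponential time [KKN26, DH26]. The bound in [KKN26] is $2^{O(n(\log\log n)^2/\sqrt{\log n})}$, which is better than ours for a directed path. We know of no earlier subexponential algorithm that handles all trees, even in hosts of degree three, or that handles a typical tree in all hosts. For patterns with $k<n$ nodes, time $2^{o(k)}\mathrm{poly}(n)$ would imply $\mathrm{FPT}=\mathrm{W}[1]$, already for directed paths [KK26b].

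**Techniques.** The reduction of [KT19] cuts $T$ into pieces and guesses where each piece is attached. Each guess costs $\log n$ bits, which forces pieces of logarithmic size. We avoid these guesses. The tree is divided into about $n^{1/3}$ large *chunks*, each of which keeps track of its own attachment points. A chunk chooses the images of its pieces from a catalog with $n^{1+o(1)}$ entries, and passes the chosen entries to *depots* that claim the corresponding vertices. The whole exchange is written as an exact cover problem. Passing one entry then costs only about $\sqrt{\log n}$ in the exponent, so pieces can be much smaller than $\log n$, which is what keeps the catalog small. The few nodes outside the pieces are handled by inclusion–exclusion, as in [AFS12].

This reduction is our main contribution, and its tools come from elsewhere. Catalogs come from canonical solutions and containers [KKN26, CMZ26, CS26]. Guessing how many items pass between each two blocks follows [KKN26], and counting covers by the owner of each element follows [CMZ26]. Theorem 1.5 extends the sparsification for Hamiltonicity in [KKN26] to several paths.

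The exact covers are counted by the interpolation method of [Ope26], which refutes ETH. We need a variant with large scopes and two kinds of variables. Section 3 proves it in full, working from the outline in [CMZ26, Section 2.3], and we claim no novelty for the method. Apart from textbook facts, our proofs use two results without proof: Lemma 2.3 and a rank bound quoted in Section 2.1.

## 2 Reduction from Directed nTree to Counting Exact Covers

This section proves Theorems 1.2–1.5. They all follow from one lemma, for which we need some terms.

A *piece* is a nonempty set $P\subseteq V(T)$ that either has exactly one neighbor outside $P$, or is connected and has exactly two. We write $\partial P$ for these neighbors, in a fixed order. An *$\ell$-trimming* is a family of disjoint, pairwise non-adjacent pieces with at most $\ell$ nodes each. Its *core* is the set of nodes in no piece. An embedding $\phi$ *respects* a set $B\subseteq V(G)^2$ if $\phi(\partial P)\in B$ for every piece $P$ with two neighbors.

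**Lemma 2.1.** Let $\ell,\beta\ge1$ satisfy $\ell+\log\beta\le \log n/(\log\log n)^2$. Suppose we are given an $\ell$-trimming with $s$ pieces and a core of $\kappa$ nodes, and a set $B$ of at most $\beta n$ pairs. Then we can decide whether some embedding respects $B$ in time $\binom{n}{\le\kappa}2^{O(E)}$, where
$$E=(\log\log n)^2\left(s\sqrt{\log n}+n\sqrt{\frac{\ell+\log\beta}{\log n}}\right).$$

Trimmings are supplied by a standard lemma. To *merge up to size $\ell$* a collection of disjoint sets means to replace two of them by their union for as long as some union has at most $\ell$ elements. Afterwards at most one set has $\ell/2$ elements or fewer.

**Lemma 2.2.** Given a tree on $n$ nodes and an integer $\ell\ge1$, one can find in polynomial time:

(a) a set of at most $n/(\ell+1)$ nodes whose removal leaves components of at most $\ell$ nodes;

(b) if $\ell<n$, for any set $X_0$ of nodes, an $\ell$-trimming whose core contains $X_0$, with $O(|X_0|+n/\ell)$ pieces and core nodes.

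*Proof.* Root the tree. For (a), repeatedly select a deepest node whose remaining subtree has more than $\ell$ nodes, and discard that subtree.

For (b), add $X_0$ to the set from (a) and close it under lowest common ancestors. This at most doubles its size, and we take the result $X$ as the core. A component of $T-X$ contains the parent of at most one node of $X$, since otherwise it would contain the lowest common ancestor of two such nodes. So it has at most two neighbors, and at most $|X|$ components have two. Each of these is a piece. For each $x\in X$, merge up to size $\ell$ the components whose only neighbor is $x$. This gives at most $|X|+2n/\ell$ further pieces. ∎

*Proof of Theorem 1.2.* Let $d=2\log^2 n\cdot 2^{(\log n)^{1/2-\varepsilon}}$, and call a vertex *heavy* if its degree exceeds $d$. There are at most $n/\log^2 n$ heavy vertices. Set $\ell=\lceil(\log n)^{1/2+\varepsilon/3}\rceil$. Let $B$ consist of the pairs of vertices joined by a path that has between 1 and $\ell$ inner vertices, none of them heavy. Choosing an inner vertex first shows that $|B|\le nd^{\ell+2}$. So we may take $\log\beta=O((\log n)^{1-2\varepsilon/3})$.

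Try all $2^{O(n/\log n)}$ sets $X_0$ of at most $n/\log^2n$ nodes. For each, apply Lemma 2.2(b) and then Lemma 2.1. Suppose that $\phi$ is an embedding and $X_0$ is the preimage of the heavy vertices. A piece with two neighbors is connected and avoids $X_0$, so $\phi$ respects $B$. Finally, $s,\kappa=O(n/\ell)$, so both $E$ and $\log\binom n{\le\kappa}$ are $O(n(\log\log n)^2/(\log n)^{\varepsilon/3})$. ∎

*Proof of Theorem 1.3.* Find the best set $X$ by exhaustive search, in time $2^{O(n\log\log n/\sqrt{\log n})}$. Set $\ell=\lfloor(\log n)^{1-\varepsilon}\rfloor$. For each $x\in X$, merge up to size $\ell$ the components of $T-X$ that have at most $\ell$ nodes and whose only neighbor is $x$. This is an $\ell$-trimming with $\kappa\le\alpha n$ and
$$s\le|X|+2n/\ell=O\big(n/(\log n)^{1/2+\varepsilon}\big).$$
Apply Lemma 2.1 with $B=\emptyset$ and $\beta=1$, and use $\binom n{\le\alpha n}\le2^{H(\alpha)n}$. ∎

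We turn to Lemma 2.1. The plan is to restrict the images of the pieces to a small catalog, to remove the injectivity requirement on the core by inclusion–exclusion, and to express the remaining count as one coefficient of a product of polynomials. The first step uses the following container lemma.

**Lemma 2.3** ([KKN26, Lemma 3.1]). Let $\mathcal S$ be a downward-closed family of subsets of $\Omega$, let $k$ be a positive integer, and let $F\ge1$. Suppose that fewer than $F^k$ members of $\mathcal S$ have size at most $k$. Then one can list fewer than $F^k$ subsets of $\Omega$, each of size less than $2kF$, such that every member of $\mathcal S$ is contained in one of them. The time is $F^{2k}|\Omega|^{O(1)}$ times the cost of testing membership for a set of size at most $k$.

The last step uses the next lemma, proved in Section 3. Write $\lambda=\lceil\log n\rceil$ and $x^A=\prod_{u\in A}x_u$.

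**Lemma 2.4.** Let $U=U_1\sqcup U_2$ have at most $n\lambda^2$ elements. Let $g_1,\dots,g_z$, with $z\le n^{3/4}$, be multilinear polynomials with integer coefficients of absolute value at most $2^n$. Each $g_f$ is given by its table of coefficients, and depends only on the variables $x_u$ with $u$ in a *scope* $\Sigma_f\subseteq U$ of size at most $n^{3/4}$. Suppose that $\sum_f|\Sigma_f\cap U_i|\le nF_i$ for $i=1,2$, where $\log n\le F_i\le n$. Then the coefficient of $x^U$ in $\prod_f g_f$ can be computed deterministically in time $2^{O(E')}$, where
$$E'=\frac n{\log n}+(\log\log n)^{3/2}\sum_{i=1}^2|U_i|\sqrt{\frac{\log F_i}{\log n}}.$$

*Proof of Lemma 2.1.* There are five stages.

**Placements.** The *shape* $\tau(P)$ of a piece is the isomorphism type of the oriented tree formed by the arcs that meet $P$, with the nodes of $\partial P$ marked in order. There are $2^{O(\ell)}$ shapes. A *key* is a pair $(\tau,b)$, where $\tau$ is the shape of some piece, and $b$ is a vertex if $\tau$ has one mark and a pair in $B$ if it has two.

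A *placement* is a key $(\tau,b)$ together with a set $S\subseteq V(G)$, such that some injective arc-preserving map from $\tau$ to $G$ takes the marked nodes to $b$ and the other nodes onto $S$. There are $\Gamma\le2^{O(\ell)}\beta n$ keys and $n^{O(\ell)}$ placements, and we list them by exhaustive search.

A *configuration* consists of an arc-preserving map $\psi$ from the core to $G$, not necessarily injective, and for every piece $P$ a placement with key $(\tau(P),\psi(\partial P))$. We require the sets of these placements to be pairwise disjoint, so they miss exactly $\kappa$ vertices. The configuration is a *solution* if $\psi$ maps the core onto these $\kappa$ vertices. Every arc of $T$ lies in the core or meets exactly one piece. Hence a solution exists if and only if some embedding respects $B$.

**Catalogs.** A *packing* is a set of placements whose sets are pairwise disjoint. Its *profile* consists of the union of these sets and the multiset of its keys. Give the placements the weights $1,2,4,\dots$, and call a packing *canonical* if it is the lightest one with its profile.

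A subset of a canonical packing is canonical, since otherwise we could replace it by a lighter packing with the same profile. Also, the placements of a solution can be replaced by the canonical packing with the same profile, by matching equal keys. So if there is a solution, there is one whose placements form a canonical packing.

Set $k=\lceil n/\log^3n\rceil$. A canonical packing is determined by its profile, so the number of those with at most $k$ placements is at most
$$\binom n{\le k\ell}\binom{\Gamma+k}{k}\le(e\log^3n)^{k\ell}\big(e(1+\Gamma/k)\big)^k<F^k,$$
for some $F\ge\log n$ with $\log F=O(\ell\log\log n+\log\beta)$. By our assumption on $\ell$ and $\beta$, $F=n^{o(1)}$. Exhaustive search lists these packings in time $n^{O(k\ell)}=2^{O(n/\log n)}$.

Lemma 2.3 now gives, in time $2^{O(n/\log n)}$, a list of *catalogs*. Each is a set of at most $nF$ placements, and one of them contains all placements of some solution, if a solution exists. It remains to count the solutions that use a given catalog $\mathcal C$.

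**The core.** For $Y\subseteq V(G)$, let $N(Y)$ count the configurations that use $\mathcal C$, in which $\psi$ maps into $Y$ and all placements avoid $Y$. Consider a configuration whose placements miss the set $W$. It is counted in $N(Y)$ exactly when $\operatorname{im}\psi\subseteq Y\subseteq W$. Since $|W|=\kappa$, the number of solutions is
$$\sum_{|Y|\le\kappa}(-1)^{\kappa-|Y|}N(Y).$$
Fix $Y$, and delete from $\mathcal C$ the placements whose sets meet $Y$.

**Chunks.** Let $L=\lceil n^{2/3}\rceil$. Contract every piece to a single node, and apply Lemma 2.2(a) with parameter $L$ to the resulting tree. Replace each contracted node in the selected set by its neighbors. This gives a set $R$ of at most $2n^{1/3}$ core nodes whose removal leaves components of at most $L$ nodes. Merge these up to size $L$, obtaining $O(n^{1/3})$ *chunks*.

We sum over all arc-preserving maps $R\to Y$, so fix one. For an assignment $e$ of placements from $\mathcal C$ to the pieces of chunk $i$, let $h_i(e)$ be the number of ways to extend the map to the core nodes of that chunk so that:

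- all images lie in $Y$;
- all core arcs that meet the chunk are preserved;
- each piece $P$ of the chunk is assigned a placement with key $(\tau(P),\psi(\partial P))$.

Different chunks interact only through $R$. So the contribution to $N(Y)$ is the sum of $\prod_i h_i(e_i)$ over all assignments $(e_i)_i$ whose sets are pairwise disjoint.

**Depots.** Partition $\mathcal C$ into at most $n^{1/3+o(1)}$ *depots* of at most $L$ placements each. Let $k_{ij}$ be the number of placements that chunk $i$ takes from depot $j$. Then $\sum_{i,j}k_{ij}=s$. Disjoint placements are distinct, so $\sum_i k_{ij}\le L$. We sum over all $2^{n^{2/3+o(1)}}$ such matrices $(k_{ij})$, so fix one.

For each pair $(i,j)$, create a *channel* $C_{ij}$ of $k_{ij}\lambda$ new elements. Using $\lambda$ bits per placement, encode each list of $k_{ij}$ placements from depot $j$ as a distinct subset of $C_{ij}$. Let $U_1=V(G)$, and let $U_2$ be the union of the channels, so $|U_2|=s\lambda$. Define three kinds of polynomials.

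- Chunk $i$ has the polynomial $\sum_e h_i(e)\prod_j x^{A_{ij}(e)}$. The sum is over assignments $e$ that use each depot $j$ exactly $k_{ij}$ times. The set $A_{ij}(e)\subseteq C_{ij}$ encodes the placements taken from depot $j$, listed in the order of the pieces.
- Depot $j$ has one term for each way to choose, for every $i$, a list of $k_{ij}$ of its placements, such that all listed sets are pairwise disjoint. The term is $x^S\prod_i x^{C_{ij}\setminus A_i}$, where $S$ is the union of the listed sets and $A_i$ encodes the $i$-th list.
- We split $V(G)$ into $O(n^{1/3})$ blocks of at most $L$ vertices. Each block has the polynomial $\prod_u(1+x_u)$, over its vertices $u$.

Consider a choice of terms whose product is $x^U$. Each channel is covered exactly once, so its chunk and its depot chose the same list. Each vertex is covered exactly once, so the placements are pairwise disjoint, and the blocks cover the other vertices in a unique way. The converse holds as well. Hence the coefficient of $x^U$ is exactly the required sum for the matrix $(k_{ij})$.

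There are at most $n^{1/3+o(1)}$ polynomials, and every scope has at most $L(\ell+\lambda)=n^{2/3+o(1)}$ elements. Exhaustive search computes their coefficients in time $2^{n^{2/3+o(1)}}$, which also bounds the coefficients. Lemma 2.4 applies with $F_1=2F\ell$ and $F_2=2\lambda$, and gives $E'=O(E)$. The choices of a catalog, a map on $R$ and a matrix $(k_{ij})$ contribute a factor $2^{O(n/\log n)}\le 2^{O(E)}$. The choice of $Y$ contributes $\binom n{\le\kappa}$. ∎

### 2.1 Typical trees and trees with few legs

*Proof of Corollary 1.4.* Suppose first that $T$ has height $h\le(\log n)^{1/2-\varepsilon}$. Let $X$ be the set of nodes whose subtree has more than $(\log n)^{1-\varepsilon/3}$ nodes. The subtree sizes add up to at most $n(h+1)$, so $|X|\le n/(\log n)^{1/2+\varepsilon/3}$. Every component of $T-X$ is a small subtree with one neighbor. Thus $T$ is $(\varepsilon/3,o(1))$-bushy, and Theorem 1.3 applies.

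Now let $T$ be a uniformly random labeled tree with a uniformly random root. Put $\ell_1=(\log n)^{0.6}$ and $\ell_2=(\log n)^{0.9}$. Call a subtree (a node with all its descendants) *medium* if its size lies in $(\ell_1,\ell_2]$. The maximal medium subtrees are disjoint, so the set $X$ of their parents has at most $n/\ell_1$ nodes. These subtrees are components of $T-X$ with one neighbor each. It suffices to show that a uniformly random node $v$ lies in no medium subtree with probability $O(\sqrt{\ell_1/\ell_2})$. By Markov's inequality, $T$ is then $(0.1,(\log n)^{-0.1})$-bushy with probability $1-o(1)$.

Deleting the edges of the path from $v$ to the root leaves a sequence of rooted trees. As in Joyal's proof of Cayley's formula [Joy81], there are $i^i$ such sequences on $i$ given labels, where $0^0=1$. The subtree sizes of $v$ and its ancestors are the partial sums of the sizes in the sequence. So $v$ lies in no medium subtree exactly when these sums jump from some $0\le i\le\ell_1$ to $i+k>\ell_2$. With $m=n-i-k$, the probability of a given jump is
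$$\frac{n!}{i!\,k!\,m!}\cdot\frac{i^i\,k^{k-1}\,m^m}{n^n}=\frac{a_i\,a_k\,a_m}{k\,a_n},\qquad\text{where }a_j=\frac{j^je^{-j}}{j!}=\Theta\big((j+1)^{-1/2}\big).$$
Here $k\ge\ell_2/2$. For fixed $i$, the terms with $k\le n/2$ add up to $O(a_i\ell_2^{-1/2})$, and the other terms add up to $O(a_in^{-1/2})$. Since $\sum_{i\le\ell_1}a_i=O(\sqrt{\ell_1})$, the bound follows. ∎

*Proof of Theorem 1.5.* Let $T$ consist of $\chi$ legs. We reduce to sparse hosts. Give the arcs of $G$ the weights $1,2,4,\dots$, and consider a lightest embedding, if there is one.

A *linkage* is a set of arcs that form vertex-disjoint directed paths. Its *outline* records, for each vertex it touches, whether that vertex is first, inner or last on its path. A linkage *fits* a bijection $M$ from its last vertices to its first vertices if adding $M$ as arcs produces a single cycle. A linkage is *good* if it is empty, or if for some $M$ it is the lightest linkage with its outline that fits $M$.

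Every subset $A$ of the image of a leg is good. To see this, close the image into a cycle by a virtual arc. The part of this cycle outside $A$ defines a bijection $M$ that $A$ fits. A lighter linkage with the same outline that fits $M$ would give a lighter path with the same ends and the same vertices. The inner nodes of a leg have degree 2, so this would give a lighter embedding.

An outline with $j\ge1$ paths has at most $2^{j-1}$ good linkages. Order them by weight, and choose a witness $M$ for each. The matrix that records which linkage fits which witness is triangular with ones on the diagonal. On the other hand, take two sets of size $j$, and the matrix indexed by perfect matchings between them that records whether two matchings form a single cycle. This matrix has rank at most $2^{j-1}$ over $\mathbb F_2$ ([CKN18]; see [KKN26, Theorem 2.3]), and the bound follows.

Let $k=\lceil n/\log^3n\rceil$. Let $\mathcal S$ consist of the sets of pairs (arc, leg) in which any at most $k$ arcs paired with the same leg form a good linkage. This family is downward closed and contains the lightest embedding. The outlines of a member of size at most $k$ are described by at most $2k$ triples (vertex, leg, role). So the number of such members is at most $2^k\binom{3\chi n}{\le2k}<F^k$, where $F=O(\chi^2\log^6n)$. Membership can be tested in time $n^{O(k)}$.

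By Lemma 2.3 we can list, in time $2^{O(n/\log n)}$, subgraphs of $G$ with $O(n\chi^2\log^3n)$ arcs each, one of which contains the lightest embedding. Apply Theorem 1.2, with $\varepsilon/2$, to each of them. ∎

## 3 Counting Exact Covers by Interpolation

This section proves Lemma 2.4 by the method of [Ope26]. We replace each occurrence of a variable by a linear form that depends on a parameter $t$. At $t=0$ we recover the original product, while at $t=1,\dots,Q$ the problem splits into small, almost independent parts. The dependence on $t$ has low degree, so short Taylor expansions at these $Q$ points determine the value at 0. The linear forms come from the following lemma.

**Lemma 3.1.** Let $r,Q\ge2$, let $p>Q$ be an odd prime, let $w\ge1$, and put $D=r^{2Q}$. There is a $D\times D$ matrix $M(t)$ over $\mathbb F_p[t]$, indexed by pairs $(a,b)\in[r]^Q\times[r]^Q$ and computable in time $\mathrm{poly}(D,\log p)$, such that:

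(i) its entries have degree at most $2w$;

(ii) $I-M(0)$ has rank at most $2e^{-2w^2/Q}D$;

(iii) for each $j\in[Q]$, the entry of $M(j)$ in row $(a,b)$ and column $(a',b')$ is zero unless $b'_j=a_j$.

*Proof.* Let $\sigma_j$ be the permutation matrix that swaps $a_j$ and $b_j$, and let $\pi_j=(I-\sigma_j)/2$. The $\pi_j$ are commuting projections. Let $J$ be the set of integers in $[0,Q]$ within distance $w$ of $Q(r-1)/(2r)$. Let $\rho\in\mathbb F_p[y]$ be the polynomial of degree less than $|J|$ with $\rho(k)=(-1)^k$ for all $k\in J$. Define
$$M(t)=\sigma_1\cdots\sigma_Q\cdot\rho\Big(\sum_{j=1}^Q\big(1-t/j\big)\pi_j\Big).$$
Item (i) holds because $|J|-1\le2w$.

For (ii), note that $\pi_j$ acts on the $j$-th tensor factor $\mathbb F_p^{r\times r}$ as the projection onto antisymmetric matrices, which make up a fraction $(r-1)/(2r)$ of the dimension. So the joint eigenspaces on which exactly $k$ of the $\pi_j$ equal 1 have total dimension $D\cdot\Pr[\mathrm{Bin}(Q,\frac{r-1}{2r})=k]$. On them $M(0)$ acts as $(-1)^k\rho(k)$, which is 1 for $k\in J$. Hoeffding's inequality gives (ii).

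For (iii), the argument of $\rho$ does not involve $\sigma_j$ when $t=j$. Hence $M(j)$ is $\sigma_j$ times a polynomial in the other swaps, and it exchanges the $j$-th coordinates. ∎

*Proof of Lemma 2.4.* The coefficient has $O(n^2)$ bits. By Chinese remaindering, it suffices to compute it modulo $O(n^2)$ primes $p$ with $n<p<n^4$, so fix one. Let $r$ be the least power of two that is at least $\lambda^3$, and set
$$Q=\Big\lfloor\frac{\log n}{20\log r}\Big\rfloor=\Theta\Big(\frac{\log n}{\log\log n}\Big),\qquad D=r^{2Q}\le n^{1/10}.$$

**Labels.** An *incidence* of class $i$ is a pair $(f,u)$ with $u\in\Sigma_f\cap U_i$. For each $i$, sort $U_i$ by non-increasing number of incidences, and hand out labels $b(u)\in[r]^Q$ cyclically. Each element after the first round has at most the average number of incidences of the $r^Q$ elements before it. So every label receives at most $nF_i/r^Q+z\le2nF_i/r^Q$ incidences of class $i$. Also, for each $j$, the coordinate $b_j$ splits $U$ into $r$ *groups*, each of size at most $|U|/r+2r^Q=O(n/\log n)$.

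Give the polynomials pairwise independent uniform labels $a(f)\in[r]^Q$. The number of incidences of class $i$ with a given label pair $(a(f),b(u))$ has mean at most $\mu_i=2nF_i/D$ and variance at most $n^{3/4}\mu_i$. By Chebyshev's inequality, it exceeds $2\mu_i$ with probability at most $Dn^{-1/4}/2$. There are $2D$ such counts, and $D^2n^{-1/4}<1$. So some point of a polynomial-size sample space keeps every count at most $2\mu_i$, and we find one by search.

**Linear forms.** Partition the incidences of class $i$ into at most $2\mu_i$ *bundles*, each with at most one incidence for every label pair. For a bundle, let $X$ be the vector indexed by label pairs whose entry is $x_u$ if the bundle has an incidence $(f,u)$ with that pair, and 0 otherwise. Let $M_i$ be given by Lemma 3.1 with $w_i=\sqrt{Q\ln(F_i\lambda^2)}$. For an incidence $(f,u)$ of the bundle, let $y_{f,u}(t;x)$ be the entry at $(a(f),b(u))$ of
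$$M_i(t)X+(I-M_i(0))X.$$
This is a linear form in $x$ of degree at most $2w_i$ in $t$, and $y_{f,u}(0;x)=x_u$.

The rank of $I-M_i(0)$ is at most $D/(F_i\lambda^2)$. Hence, over all bundles, the entries of the second summand are spanned by $m\le8n/\lambda^2$ linear forms in $x$, which we call the *shared forms*. Lemma 3.1(iii) gives the key property:

$(\ast)$ For each $j\in[Q]$, the form $y_{f,u}(j;x)$ is a linear combination of the shared forms and of the variables $x_v$ with $b_j(v)=a_j(f)$.

**Interpolation.** Let $\theta_1,\theta_2$ be indeterminates. In each $g_f$, substitute $\theta_i\,y_{f,u}(t;x)$ for $x_u$ when $u\in U_i$, and let $\Phi(t;x)$ be the product of the results. Define
$$Z(t)=\big[\theta_1^{|U_1|}\theta_2^{|U_2|}\big]\sum_{x\in\{0,1\}^U}(-1)^{|U|-|x|}\,\Phi(t;x).$$
At $t=0$, the extracted part of $\Phi$ is homogeneous of degree $|U|$ in $x$, and the alternating sum keeps only monomials that contain every variable. So $Z(0)$ is the coefficient we want.

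Each extracted term is a product of $|U_i|$ forms of class $i$, for $i=1,2$. Hence $\deg Z<Q(q+1)$, where
$$q=\Big\lfloor\frac{2(|U_1|w_1+|U_2|w_2)}Q\Big\rfloor=O\Big(\sqrt{\log\log n}\,\sum_i|U_i|\sqrt{\frac{\log F_i}{\log n}}\Big).$$
It therefore suffices to compute $Z$ modulo $(t-j)^{q+1}$ for each $j\in[Q]$.

**Expansion at one point.** Fix $j$, and work in the ring
$$\mathbb F_p[t,\theta_1,\theta_2]\big/\big((t-j)^{q+1},\ \theta_1^{|U_1|+1},\ \theta_2^{|U_2|+1}\big),$$
whose operations take polynomial time. Write each form as $y(j;x)+(t-j)y'(t;x)$, and replace $x$ by a second vector of variables $x'$ in the second summand. This gives a polynomial $\Psi(x,x')$ with $\Psi(x,x)=\Phi(t;x)$.

Every occurrence of $x'$ carries a factor $t-j$, so $\Psi$ has degree at most $q$ in $x'$. By Möbius inversion, for every Boolean $x$,
$$\Psi(x,x)=\sum_{A'\subseteq A\subseteq U,\ |A|\le q}(-1)^{|A\setminus A'|}\,x^A\,\Psi(x,\mathbf 1_{A'}).$$
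The number of pairs $(A,A')$ is at most $2^q\lambda^{3q}(1+\lambda^{-3})^{|U|}=2^{O(E')}$.

Fix such a pair, and a vector $v\in\mathbb F_p^m$ of values for the shared forms. We must sum $(-1)^{|U|-|x|}x^A\Psi(x,\mathbf 1_{A'})$ over the Boolean $x$ on which the shared forms equal $v$. By $(\ast)$, once $v$ is substituted, the factor that comes from $g_f$ depends only on the variables in group $a_j(f)$. The sign and $x^A$ also factor over the groups. The groups are thus linked only by the requirement that their contributions to the shared forms add up to $v$.

For each group, enumerate its $2^{O(n/\log n)}$ assignments, and add up the products of its factors separately for each contribution in $\mathbb F_p^m$. Evaluating one $g_f$ takes time $2^{n^{3/4}}\mathrm{poly}(n)$. Then combine the $r$ tables by convolution over $\mathbb F_p^m$, and read off the entry $v$. Since $p^m=2^{O(n/\log n)}$, the total time over all $j$, $A$, $A'$ and $v$ is $2^{O(E')}$. ∎

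## 4 Faster Algorithms for $\Delta$-Set Cover Would Handle All Instances

We close with the two reductions of Theorem 1.6. The first is that of [KT19] with a tighter way of cutting the tree. The second replaces the guesses by sparse codes inside the Set Cover instance.

*Proof of Theorem 1.6(a).* Let $\Delta=\lfloor c\log n\rfloor$. By Lemma 2.2(a), there is a set $X$ of at most $n/\Delta$ nodes such that the components of $T-X$ have at most $\Delta-1$ nodes. Try all arc-preserving maps $X\to V(G)$, of which there are at most $n^{n/\Delta}=2^{(1/c+o(1))n}$.

Merge the components up to size $\Delta-1$, and call the resulting sets and the single nodes of $X$ *parts*. There are $O(n/\Delta)$ parts. The ground set consists of $V(G)$ and one token per part. For every injective map of a part into $G$ that is consistent with the map on $X$ and preserves the arcs meeting the part, add the set formed by its image and its token.

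A cover by as many sets as there are parts uses one set per part. The sizes of the parts add up to $n$, so the images partition $V(G)$. Such a cover therefore exists if and only if the map on $X$ extends to an embedding. The instance has $n+o(n)$ elements and $n^{O(\log n)}$ sets of size at most $\Delta$, which gives the stated time. If the assumed algorithm is randomized, we first amplify its success probability. ∎

*Proof of Theorem 1.6(b).* Let $w=\lfloor(c/6)\log n\rfloor$, and take a $w$-trimming from Lemma 2.2(b) with $X_0=\emptyset$. Call the pieces, the core nodes and the core arcs *members*. There are $O(n/w)$ of them. Let $K=w\lceil n^{1/w}\rceil$, which is $O(w)$ because $c$ is fixed. Since $\binom Kw\ge n$, we can give each vertex of $G$ a distinct $w$-subset of $[K]$ as its *code*.

For each core node $x$, list $x$ together with the pieces adjacent to it and the core arcs incident with it. Give every two consecutive members of this list a *register*. This consists of two new copies of $[K]$, one for each of the two members. Corresponding elements of the two copies are *twins*. Each member has at most four copies.

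For each member, consider every injective arc-preserving map into $G$ of its shape, node or arc, as the case may be. Create a set that contains:

- the images of the nodes of the piece, or the image of the core node (a core arc contributes no vertices);
- in each of its copies, the code of the image of the core node whose list produced that register;
- private elements of the member, the same for all its sets, that bring the size to exactly $6w$.

The first two items contribute at most $5w$ elements, so every member has a private element. Add fewer than $3w$ further pairs of twins so that the size of the ground set $U$ is divisible by $6w$. Finally, add every union of $3w$ pairs of twins as a *filler* set. We ask for a cover by $|U|/(6w)$ sets.

All sets have size $6w$, so such a cover is a partition. It uses exactly one set for each member. A filler contains both twins of a pair or neither, so the two codes in every register agree. Hence all members agree on the image of each core node. The images partition $V(G)$, and the chosen maps combine into an embedding.

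Conversely, an embedding gives disjoint sets for the members that leave only pairs of twins uncovered. The number of these pairs is divisible by $3w$, so fillers complete the cover.

There are $O(n/w)$ members and registers, so $n\le|U|=O(n)$. The instance has $n^{O(w)}$ sets, each of size $6w\le c\log n$. ∎
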